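# A short proof that the linearised Bach tensor is a potential for TT tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delay proved that, on an Einstein manifold of dimension $n\ge3$, the linearised Bach tensor is a multiple of his fourth-order operator $P$. It is therefore self-adjoint and takes values in transverse traceless (TT) tensors. We prove this by a single substitution into a curvature identity. The proof solves no differential equation, assumes no property of $P$, and works in every signature. We also give shorter proofs of his Fredholm theorems for metrics with parallel Ricci tensor and for the linearised Einstein constraints.

## 1. Statements and previous work

### Notation

Let $(M,g)$ have dimension $n\ge3$. All sections are smooth and all adjoints are formal. A prime denotes linearisation, and $h^\circ$ is the trace-free part of a symmetric 2-tensor $h$. We use $g$ to identify vectors with 1-forms, and symmetric 2-tensors with endomorphisms. Put
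$$(\delta h)_i=-\nabla^jh_{ij},\qquad (LX)_{ij}=\nabla_iX_j+\nabla_jX_i,\qquad L^\circ X=(LX)^\circ .$$
Then $L^*=2\delta$ and $\operatorname{tr}LX=-2d^*X$. Let $\mathrm{TT}=\ker\delta\cap\ker\operatorname{tr}$.

Curvature conventions are those of [D2], so $\mathrm{Ric}_{jl}=g^{ik}R_{ijkl}$. Write $(\mathcal Rh)_{ij}=R_{ikjl}h^{kl}$. On forms, $\Delta=d^*d+dd^*$. On symmetric 2-tensors, $\Delta$ is the Lichnerowicz Laplacian
$$\Delta h=\nabla^*\nabla h+\mathrm{Ric}\,h+h\,\mathrm{Ric}-2\mathcal Rh .$$
It is self-adjoint, and it commutes with $\operatorname{tr}$ and with $h\mapsto h^\circ$.

The Schouten, Weyl and Bach tensors are defined by
$$A=\tfrac1{n-2}\Big(\mathrm{Ric}-\tfrac{R}{2(n-1)}g\Big),\qquad \mathrm{Rm}=W+A\wedge g,$$
$$B_{ij}=\nabla^k(\nabla_kA_{ij}-\nabla_jA_{ik})+W_{ikjl}A^{kl}.$$
Here $(U\wedge V)_{abcd}=U_{ac}V_{bd}+U_{bd}V_{ac}-U_{ad}V_{bc}-U_{bc}V_{ad}$ is the Kulkarni–Nomizu product.

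### The main theorem

Suppose $\mathrm{Ric}=\lambda g$, and put $\mu=\frac{n\lambda}{n-1}$. The operator $P$ of [D1] acts on trace-free symmetric tensors by
$$P=(\Delta-2\lambda)(\Delta-\mu)-L^\circ\Big(d^*d+\tfrac{n}{2(n-1)}dd^*-\mu\Big)\delta .\tag{1}$$

**Theorem 1** ([D2, Theorem 4.7]). *At an Einstein metric of any signature, in any dimension $n\ge3$,*
$$B'(h)=-\frac1{2(n-2)}\,P(h^\circ)\qquad\text{for every symmetric 2-tensor }h.$$
*In particular $B'(ug)=0$ for every function $u$. Moreover, $B'$ is self-adjoint and takes values in $\mathrm{TT}$.*

### The companion theorems

We also prove the Fredholm theorems of [D2] stated below. In these, $g$ is Riemannian. The principal symbol $\sigma_\xi$ is obtained by replacing $\nabla$ with $i\xi$. Let $\mathrm{TT}_\xi$ be the space of trace-free symmetric tensors $h$ at a point with $h(\xi,\cdot)=0$.

**Theorem 2** ([D2, Theorems 3.5 and 8.5]).

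(a) *Let $\mathfrak A$ be a differential operator on symmetric 2-tensors with $\mathfrak AL=0$ and $\mathfrak A(ug)=0$ for all $u$. Then $\mathfrak A^*$ is TT-valued. If $M$ is closed and $\sigma_\xi(\mathfrak A)$ is injective on $\mathrm{TT}_\xi$ for all $\xi\neq0$, then*
$$\mathrm{TT}=\operatorname{im}\mathfrak A^*\oplus(\ker\mathfrak A\cap\mathrm{TT}).$$
*The sum is orthogonal and the second summand is finite-dimensional.*

(b) *If $\nabla\mathrm{Ric}=0$, then $\mathfrak A=(n-2)(\nabla\mathrm{Ric})'\circ A'$ satisfies all the hypotheses on $\mathfrak A$ in (a).*

The condition $\mathfrak AL=0$ holds whenever $\mathfrak A$ is the linearisation of a natural tensor vanishing at $g$; see (4) below.

Now let $M$ be a spacelike hypersurface of a Lorentzian manifold $(\bar M,\bar g)$ of constant curvature $\kappa$. Let $\nu$ be its unit normal, $g$ its metric, $K(X,Y)=\bar g(\bar\nabla_X\nu,Y)$ and $\tau=\operatorname{tr}K$. The Gauss and Codazzi equations say that $T=(T_1,T_2)$ vanishes, where
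$$T_1=\mathrm{Rm}+\tfrac12K\wedge K-\tfrac\kappa2\,g\wedge g,\qquad (T_2)_{ijl}=\nabla_lK_{ij}-\nabla_jK_{il}.$$
Their contractions give the constraints $\Phi=(\Phi_0,\Phi_1)=0$, where
$$\Phi_0=|K|^2-\tau^2-R+n(n-1)\kappa,\qquad \Phi_1=2\delta(K-\tau g).$$

For a variation $y=(h,k)$ of $(g,K)$, let $p\,dV$ be the variation of the contravariant density $\pi=(K-\tau g)^{\sharp\sharp}dV$. The map $(h,k)\mapsto(h,p)$ is a pointwise linear isomorphism. We use the $L^2$ product of the pairs $(h,p)$, and define
$$J(h,p)=(p,-h),\qquad \mathcal P=J\,T'^*.$$

**Theorem 3** ([D2, Theorem 12.9]). *We have $\Phi'\mathcal P=0$. If $M$ is closed, then*
$$\ker\Phi'=\operatorname{im}\mathcal P\oplus(\ker\Phi'\cap\ker\mathcal P^*).$$
*The sum is orthogonal and the second summand is finite-dimensional.*

### What was known

In dimension four, the factorisation of $B'$ on TT tensors is known from conformal gravity and conformal geometry [DJW, M]. In every dimension, Lin and Yuan record an expression for $B$ in terms of $\Delta A$, which they describe as well known [LY1, Proposition 2.1]. They linearise it to obtain Theorem 1 **for TT tensors $h$** [LY2, Proposition 3.4].

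The only proof of the full theorem that I know is that of [D2]. It has four ingredients:

1. a linearisation of the Cotton and Weyl terms in conformal directions;
2. a second linearisation in TT directions;
3. a local decomposition $h^\circ=h_{\mathrm{TT}}+L^\circ X$, obtained from a coercivity estimate, the Lax–Milgram theorem and elliptic regularity;
4. the theorem of [D1] that $PL^\circ=0$ and that $P$ is TT-valued.

Using [LY2] replaces the second ingredient but leaves the other three.

### What is new

The contribution of this note is in the proofs.

* **Theorem 1.** We start from the identity used by Lin and Yuan, which we reprove, but we impose no gauge condition. The commutation rule $\Delta L=L\Delta$ then produces the whole of formula (1) and cancels the conformal terms in the same step. Ingredient 3 disappears. Ingredients 1, 2 and 4 become consequences of one substitution.
* **Theorem 2(b).** The identity $\mathcal L_XS=L(SX)$ for parallel $S$ replaces the de Rham splitting, partial Ricci operators and rescaled metrics of [D2].
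* **Theorem 3.** We check ellipticity directly for arbitrary $K$. This replaces the argument of [D2], which treats $K=0$, perturbs to small $K$, and then rescales the spacetime. It also gives the orthogonal complement, which is lost in that rescaling.

Theorem 2(a) is the standard Hodge argument, as in [BE, D2], and is included for completeness. We do not revisit the other examples in [D2]. No result of [D1], [D2], [LY1] or [LY2] is used in the proofs.

### Classical facts used

Besides the Ricci, Bianchi and Bochner identities, we use the first variation formulas [Be, Theorem 1.174]:
$$2\,\mathrm{Ric}'(h)=\Delta h-L\beta h,\qquad\text{where }\beta h=\delta h+\tfrac12d\operatorname{tr}h,\tag{2}$$
$$R'(h)=\Delta\operatorname{tr}h+d^*\delta h-\langle\mathrm{Ric},h\rangle,\qquad \sigma_\xi(\mathrm{Rm}')h=\tfrac12(\xi\otimes\xi)\wedge h.\tag{3}$$
If $N$ is a natural tensor of the metric, differentiating $N(\varphi_t^*g)=\varphi_t^*N(g)$ along the flow of $X$ gives
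$$N'(LX)=\mathcal L_X\big(N(g)\big).\tag{4}$$

The only analytic fact used is the Fredholm alternative [Be, Appendix]: a self-adjoint elliptic operator $\Box$ on a closed manifold has finite-dimensional kernel, and every smooth section lies in $\ker\Box+\operatorname{im}\Box$. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Put $E=\mathrm{Ric}^\circ$ and $c=\frac{n-2}{2(n-1)}$.

**Step 1: an identity for every metric.** Let $a=\operatorname{tr}A=\frac R{2(n-1)}$. Then $\mathrm{Ric}=(n-2)A+ag$, and the Bianchi identity reads $\nabla^kA_{ik}=\nabla_ia$. The Ricci identity and the definition of $W$ give
$$\nabla^k\nabla_jA_{ik}=(\nabla da+\mathrm{Ric}\,A-\mathcal RA)_{ij},$$
$$W_{ikjl}A^{kl}=(\mathcal RA-aA-|A|^2g+2A^2)_{ij}.$$
Hence
$$B=-\Delta A-\nabla da+nA^2-|A|^2g .$$
This tensor is symmetric and trace-free, so we may replace each term by its trace-free part. Substituting $A=\frac{E}{n-2}+\frac ang$ gives
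$$-2(n-2)B=2\Big(\Delta-\frac R{n-1}\Big)E+c\,L^\circ dR-\frac{2n}{n-2}(E^2)^\circ .$$

At an Einstein metric, $E=0$ and $dR=0$, so $B=0$. When we linearise there, the variations of the operators acting on $E$ and $dR$ contribute nothing, and neither does the quadratic term. Thus
$$-2(n-2)B'=2(\Delta-\mu)E'+c\,L^\circ dR'.\tag{5}$$

**Step 2: the variations $E'$ and $R'$.** The tensor $F=\mathrm{Ric}-\lambda g$, with $\lambda$ fixed, vanishes at our metric. So $E'$ and $R'$ are the trace-free part and the trace of $F'$. By (2),
$$2F'(h)=(\Delta-2\lambda)h-L\beta h .$$
Write $h=h^\circ+ug$. Then $\beta h=\delta h^\circ+\frac{n-2}2du$, and therefore
$$\begin{aligned}2E'(h)&=(\Delta-2\lambda)h^\circ-L^\circ\delta h^\circ-\tfrac{n-2}2L^\circ du,\\ R'(h)&=d^*\delta h^\circ+(n-1)(\Delta-\mu)u.\end{aligned}\tag{6}$$

The formula for $F'$ also contains Lichnerowicz's commutation rule [Li]. Indeed $F'L=0$ by (4), while the Ricci and Bochner identities give $\beta LX=\nabla^*\nabla X-\lambda X=(\Delta-2\lambda)X$. Hence $\Delta L=L\Delta$, and taking trace-free parts gives
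$$\Delta L^\circ=L^\circ\Delta.\tag{7}$$

**Step 3: substitution.** Insert (6) into (5). The terms containing $u$ are
$$-\tfrac{n-2}2(\Delta-\mu)L^\circ du+\tfrac{n-2}2L^\circ d(\Delta-\mu)u .$$
They cancel, by (7) and $\Delta d=d\Delta$. Using (7) again, what remains is
$$-2(n-2)B'(h)=(\Delta-\mu)(\Delta-2\lambda)h^\circ-L^\circ\big(\Delta-\mu-c\,dd^*\big)\delta h^\circ .$$
Since $1-c=\frac n{2(n-1)}$, the right-hand side is $P(h^\circ)$.

On trace-free tensors $\delta=\frac12(L^\circ)^*$, so both terms of (1) are self-adjoint. Both have trace-free values. Hence $B'$ is self-adjoint and $\operatorname{tr}B'=0$. Finally, $B'L=0$ by (4), and the adjoint of this identity is $\delta B'=0$. ∎

## 3. Proof of Theorem 2

**Lemma 4.** *Let $M$ be closed, and let $D$ and $\mathcal Q$ be differential operators between tensor bundles with $D\mathcal Q=0$. Write $D$ and $\mathcal Q^*$ as finite lists of components, each with its own order. Suppose that, for every $\xi\ne0$, the principal symbols of all these components have trivial common kernel. Then $H=\ker D\cap\ker\mathcal Q^*$ is finite-dimensional, and $\ker D=\operatorname{im}\mathcal Q\oplus H$ orthogonally.*

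*Proof.* Let $m\ge1$ bound all the orders. Replace each component $S$, of order $s$, by $(S,\nabla S,\dots,\nabla^{m-s}S)$. This changes neither its kernel nor the kernel of its symbol. Together the new components form an operator $Z$ of order $m$, with injective symbol and kernel $H$.

Thus $Z^*Z$ is elliptic with kernel $H$, and its image lies in $\operatorname{im}\mathcal Q+\operatorname{im}D^*$. By the Fredholm alternative, $\dim H<\infty$ and every section has the form $y=y_0+\mathcal Q\Psi+D^*z$ with $y_0\in H$. If $Dy=0$, then $DD^*z=0$, and pairing with $z$ gives $D^*z=0$. Finally, $H\subset\ker\mathcal Q^*$ is orthogonal to $\operatorname{im}\mathcal Q$. ∎

*Proof of (a).* The adjoints of the two hypotheses are $\delta\mathfrak A^*=0$ and $\operatorname{tr}\mathfrak A^*=0$. Apply Lemma 4 with $D=(\delta,\operatorname{tr})$ and $\mathcal Q=\mathfrak A^*$. ∎

In particular, (a) applies to $B'$ at an Einstein metric, since the symbol of $P$ on $\mathrm{TT}_\xi$ is $|\xi|^4$.

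*Proof of (b).* Since $A$ is parallel, $\mathcal L_XA=L(AX)$. Formulas (2)–(4) therefore give
$$A'(LX)=L(AX),\qquad A'(ug)=-\tfrac14L(du).$$
Both tensors lie in the image of $L$. By (4), $(\nabla\mathrm{Ric})'$ annihilates this image. So $\mathfrak AL=0$ and $\mathfrak A(ug)=0$.

By (2) and (3), the symbols of $\mathrm{Ric}'$ and $(n-2)A'$ both act on $\mathrm{TT}_\xi$ as $\frac12|\xi|^2$. Hence $\sigma_\xi(\mathfrak A)h=\frac i4|\xi|^4\,\xi\otimes h$ on $\mathrm{TT}_\xi$, which is injective. ∎

## 4. Proof of Theorem 3

As in [D2], we use the classical duality between the constraints and the motions of the hypersurface [ADM, Mo]. Steps 1 and 2 verify the case we need.

**Step 1: moving the hypersurface.** Move $M$ in $\bar M$ with compactly supported velocity $\alpha\nu+X$, where $X$ is tangent to $M$. The data $(g,K)$ vary by $\Gamma(\alpha,X)=\Gamma_0\alpha+\Gamma_1X$, where
$$\Gamma_0\alpha=(2\alpha K,\ \nabla d\alpha+\alpha K^2+\kappa\alpha g),\qquad \Gamma_1X=(\mathcal L_Xg,\ \mathcal L_XK).$$
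The tangential formula is clear. For the normal one, let $s$ be the deformation parameter and $e_i$ the coordinate tangent fields. Differentiate $g_{ij}=\bar g(e_i,e_j)$ and $K_{ij}=\bar g(\bar\nabla_i\nu,e_j)$, using
$$\bar\nabla_se_i=(\partial_i\alpha)\nu+\alpha Ke_i,\qquad \bar\nabla_s\nu=\nabla\alpha,\qquad [\bar\nabla_s,\bar\nabla_i]\nu=\kappa\alpha e_i .$$
Every moved hypersurface satisfies $T=0$. Therefore
$$T'\Gamma=0.\tag{8}$$

**Step 2: the identity $\Gamma=J\Phi'^*$.** Put $\omega(y_1,y_2)=\int\big(\langle h_1,p_2\rangle-\langle h_2,p_1\rangle\big)$. Since $\omega(Jz,y)$ is the $L^2$ product of $z$ and $y$, the identity is equivalent to
$$\int\big(\alpha\,\Phi_0'y+\langle X,\Phi_1'y\rangle\big)=\omega(\Gamma(\alpha,X),y)\qquad\text{for all }y.$$

For the $X$ term, note that $\int\Phi_1(X)\,dV=\int\langle\mathcal L_Xg,\pi\rangle$ for all data. Linearise this, using $\Phi_1=0$ at the background, and integrate by parts. The right-hand side becomes
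$$\int\big(\langle\mathcal L_Xg,p\,dV\rangle-\langle h,\mathcal L_X\pi\rangle\big)=\omega(\Gamma_1X,y).$$

For the $\alpha$ term, write $b(U,V)=\langle U,V\rangle-\operatorname{tr}U\operatorname{tr}V$. Differentiating $\pi$ gives
$$p=k-hK-Kh+\tau h-\big(\operatorname{tr}k-\langle h,K\rangle\big)g+\tfrac12(\operatorname{tr}h)(K-\tau g).$$
The terms symmetric in $h_1,h_2$ cancel in $\omega$, leaving
$$\omega(y_1,y_2)=\int\Big(b(h_1,k_2)-b(h_2,k_1)+\tfrac12\operatorname{tr}h_1\,\langle h_2,K\rangle-\tfrac12\operatorname{tr}h_2\,\langle h_1,K\rangle\Big).$$
In particular,
$$\omega(\Gamma_0\alpha,y)=\int\Big(2\alpha\,b(K,k)-b(h,\nabla d\alpha)+\alpha\big\langle h,\ (n-1)\kappa g+\tau K-K^2\big\rangle\Big).$$
On the other hand, (3) and integration by parts give
$$\int\alpha\,\Phi_0'y=\int\Big(2\alpha\,b(K,k)-b(h,\nabla d\alpha)+\alpha\big\langle h,\ \mathrm{Ric}+2\tau K-2K^2\big\rangle\Big).$$
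The two expressions agree by the contracted Gauss equation $\mathrm{Ric}=(n-1)\kappa g-\tau K+K^2$.

Thus $\Gamma=J\Phi'^*$. Since $J^*=-J$, equation (8) gives $\Phi'\mathcal P=-(T'\Gamma)^*=0$.

**Step 3: symbols.** Fix a unit covector $\xi=e_1$ in an orthonormal frame. Take symbols componentwise, with order 2 for $T_1',\Phi_0',\Gamma_0$ and order 1 for $T_2',\Phi_1',\Gamma_1$. We claim that
$$\ker\sigma_\xi(T')\subset\operatorname{im}\sigma_\xi(\Gamma).\tag{9}$$

Let $(h,k)$ lie in the kernel. By (3), the $(1,r,1,s)$ component of $\sigma_\xi(T_1')(h,k)$ is $\frac12h_{rs}$ for $r,s\ge2$. These entries therefore vanish, so $h=i(\xi\otimes X+X\otimes\xi)$ for some complex vector $X$.

Subtract $\sigma_\xi(\Gamma_1)X$, which lies in the kernel by (8). This reduces us to $h=0$. The condition $\sigma_\xi(T_2')(0,k)=0$ now reads $\xi_lk_{ij}=\xi_jk_{il}$, whatever $K$ is. So $k$ is a multiple of $\xi\otimes\xi$. Since $\sigma_\xi(\Gamma_0)\alpha=(0,-\alpha\,\xi\otimes\xi)$, this proves (9).

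Finally, suppose $y$ is annihilated by the symbols of $\Phi'$ and of $\mathcal P^*=-T'J$. By (9) and Step 2,
$$Jy\in\operatorname{im}\sigma_\xi(\Gamma)=J\operatorname{im}\sigma_\xi(\Phi')^*.$$
Hence $y\in\operatorname{im}\sigma_\xi(\Phi')^*\cap\ker\sigma_\xi(\Phi')=\{0\}$. Lemma 4, with $D=\Phi'$ and $\mathcal Q=\mathcal P$, completes the proof. ∎
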